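# Finitary group cohomology and centralisers of elements of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton characterised the locally (polycyclic-by-finite) groups whose cohomology functors commute with filtered colimits in almost all degrees. We give a characterisation for every group in Kropholler's class $\mathbf{LH}\mathfrak F$, which contains all elementary amenable groups, all linear groups and all groups of finite virtual cohomological dimension. For elementary amenable groups the criterion is that $\operatorname{vcd}G<\infty$ and the normalisers of non-trivial finite subgroups are of type $\mathrm{FP}_\infty$. To prove this we show that, for elementary amenable groups of finite vcd, type $\mathrm{FP}_\infty$ over one field implies type $\mathrm{FP}_\infty$ over $\mathbb Z$. We also show that Kropholler's finite-or-cofinite dichotomy fails outside $\mathbf{LH}\mathfrak F$.

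## 1. Introduction

A functor is *finitary* if it commutes with filtered colimits. A directed system of modules is *vanishing* if its colimit is zero, and a functor is *0-finitary* if it takes vanishing systems to vanishing systems. A group $G$ has *cohomology almost everywhere finitary* if $H^n(G,-)$ is finitary on $\mathbb ZG$-modules for all large $n$. "Type $\mathrm{FP}_\infty$" means over $\mathbb Z$ unless a ring is named.

### Previous results

Kropholler [K2, Theorem 2.1] proved the following for $G\in\mathbf{LH}\mathfrak F$, the class introduced in [K1]. If $H^n(G,-)$ is 0-finitary for infinitely many $n$, then it is so for almost all $n$, the finite subgroups of $G$ have bounded order, and there is a finite-dimensional model for $\underline EG$. The last two conditions are not sufficient.

Hamilton [H1] proved:

* **(Theorem A there.)** A locally (polycyclic-by-finite) group has cohomology almost everywhere finitary if and only if it has finite vcd and the normaliser of each non-trivial finite subgroup is finitely generated.
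* **(Proposition C.)** For an elementary amenable group, it is necessary that centralisers of elements of prime order be finitely generated.
* **(Theorem D.)** For groups of finite vcd and coefficients of characteristic $p$, there is a criterion in terms of all elementary abelian $p$-subgroups.
* **(Proposition F.)** For groups with a finite-dimensional $\underline EG$, there is a sufficient condition over $\mathbb Z$, which is not necessary.

The property has also been reformulated using Eilenberg–Mac Lane spaces [H2] and compactness in a stable module category [Ke]. To my knowledge, Hamilton's Theorem A is still the most general characterisation over $\mathbb Z$ in terms of finite subgroups.

Kropholler [K2] asks whether Hamilton's theorem extends to other soluble groups. He identifies as a main obstacle the lack of a criterion for a soluble group to be $\mathrm{FP}_\infty$ over $\mathbb F_p$. See [K1, BK] for results over $\mathbb Z$ and $\mathbb Q$, and [KMP] for homological dimension over any ring. He also leaves open whether his dichotomy holds for all groups.

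### New results

**Theorem A.** *For $G\in\mathbf{LH}\mathfrak F$ the following are equivalent.*

1. *$H^n(G,-)$ is finitary for infinitely many $n$.*
2. *$G$ has cohomology almost everywhere finitary.*
3. *$G$ has a finite-dimensional $\underline EG$, a bound on the orders of its finite subgroups, and finitely many conjugacy classes of elements of prime order; and $C_G(x)$ is $\mathrm{FP}_\infty$ over $\mathbb F_p$ whenever $x$ has prime order $p$.*
4. *$G$ has a finite-dimensional $\underline EG$ and finitely many conjugacy classes of subgroups of prime power order; and $N_G(P)$ is $\mathrm{FP}_\infty$ over $\mathbb F_p$ for every prime $p$ and every non-trivial finite $p$-subgroup $P$.*

We prove a sharper statement in Theorem 4.1. If $\underline EG$ has dimension $d$, it suffices that $H^n(G,-)$ commute with *direct sums* for *one* $n>d$, and then it is finitary for *every* $n>d$.

**Theorem B.** *For an elementary amenable group $G$ the following are equivalent.*

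1. *$G$ has cohomology almost everywhere finitary.*
2. *$\operatorname{vcd}G<\infty$, and the centraliser of each element of prime order is of type $\mathrm{FP}_\infty$.*
3. *$\operatorname{vcd}G<\infty$, and the normaliser of each non-trivial finite subgroup is of type $\mathrm{FP}_\infty$.*

A locally (polycyclic-by-finite) group is $\mathrm{FP}_\infty$ exactly when it is finitely generated, so Theorem B contains Hamilton's Theorem A. The passage from Theorem A to Theorem B uses the next result, which answers Kropholler's question about $\mathbb F_p$ for groups of finite vcd.

**Theorem C.** *An elementary amenable group of finite vcd which is $\mathrm{FP}_\infty$ over some field is $\mathrm{FP}_\infty$ over $\mathbb Z$.*

Finally, the dichotomy fails for arbitrary groups.

**Theorem D.** *Let $S$ be an eventually periodic set of positive integers. There is a torsion-free group $G$, finitely generated if $1\notin S$, such that $H^n(G,-)$ is 0-finitary exactly when $n\notin S$, and finitary exactly when $n,n+1\notin S$.*

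For $S=\{3,6,9,\dots\}$ and $n\ge1$, the functor is finitary exactly when $n\equiv1\pmod 3$. So (1)⇒(2) in Theorem A fails outside $\mathbf{LH}\mathfrak F$.

Two other features of the statements cannot be improved. Subgroups of prime power order cannot be replaced by all finite subgroups in Theorem A(4), by Leary's examples [Le]. The range $n>d$ is optimal, as a free group of infinite rank shows.

## 2. Preliminaries

Let $R$ be $\mathbb Z$ or a field. We use the criterion of Bieri–Eckmann and Brown [Bi, Theorem 1.3]: $G$ is $\mathrm{FP}_\infty$ over $R$ if and only if all $H^n(G,-)$ are finitary on $RG$-modules, if and only if they are all 0-finitary. We also use [Bi, Proposition 2.7]: if $K\trianglelefteq G$ is $\mathrm{FP}_\infty$ over $R$, then $G$ is $\mathrm{FP}_\infty$ over $R$ if and only if $G/K$ is.

A $G$-CW complex is *proper* if its cell stabilisers are finite. If $X$ is proper, $R$-acyclic and of dimension $d$, then for each $RG$-module $M$ there is a spectral sequence

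$$E_1^{ij}=\prod_{\sigma}H^j(G_\sigma,M)\Longrightarrow H^{i+j}(G,M),\qquad 0\le i\le d, \tag{2.1}$$

where $\sigma$ runs over orbit representatives of $i$-cells [Br1, VII.7]. In particular, $H^n(G,M)=0$ for $n>d$ if $M$ has no positive-degree cohomology on any finite subgroup.

**Lemma 2.1.** *Write $H^n=H^n(G,-)$, on $RG$-modules.*

(a) *If $H^{n-1},H^n,H^{n+1}$ are 0-finitary, then $H^n$ is finitary.*

(b) *If $H^n$ is finitary, then $H^{n+1}$ is 0-finitary.*

(c) *If $X$ as above exists and $H^n$ is finitary for all large $n$, then it is finitary for all $n>d$.*

*Proof.* (a) Let $M=\varinjlim M_\lambda$, and let $M'_\lambda$ be the image of $M_\lambda$ in $M$. The kernels and cokernels of the maps $M_\lambda\to M$ form vanishing systems. The long exact sequences give $\varinjlim H^n(M_\lambda)\cong\varinjlim H^n(M'_\lambda)\cong H^n(M)$.

(b) Let $(M_\lambda)$ be vanishing, and embed $M_\lambda$ naturally in the coinduced module $J_\lambda=\operatorname{Hom}_R(RG,M_\lambda)$. The systems $J_\lambda$ and $J_\lambda/M_\lambda$ have the same colimit. So $\varinjlim H^n(J_\lambda)\to\varinjlim H^n(J_\lambda/M_\lambda)$ is bijective. Its cokernel is $\varinjlim H^{n+1}(M_\lambda)$.

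(c) Let $I$ be the augmentation ideal. By (2.1), $H^n(RG\otimes_RM)=0$ for $n>d$. Hence $H^n(M)\cong H^{n+1}(I\otimes_RM)$ naturally for $n>d$. Now use descending induction. ∎

## 3. The criterion modulo $p$

In this section $k=\mathbb F_p$, and $X$ is a proper $k$-acyclic $G$-CW complex of dimension at most $d$. Every subgroup of $G$ satisfies the same hypothesis.

**Theorem 3.1.** *The following are equivalent.*

(a) *For some $n>d$, $H^n(G,-)$ commutes with direct sums of $kG$-modules.*

(b) *For all $n>d$, $H^n(G,-)$ is finitary on $kG$-modules.*

(c) *$G$ has finitely many conjugacy classes of elements of order $p$, and their centralisers are $\mathrm{FP}_\infty$ over $k$.*

*If these hold, then for each $a\geq1$ there are finitely many conjugacy classes of subgroups of order $p^a$, and their normalisers are $\mathrm{FP}_\infty$ over $k$.*

Let $\mathcal W(G)$ be the class of $kG$-modules that are projective over every finite subgroup, or equivalently over every finite $p$-subgroup. For a finite group, projective and injective modules over $k$ coincide. So $H^n(G,U)=0$ for $U\in\mathcal W(G)$ and $n>d$.

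The class $\mathcal W(G)$ is closed under direct sums and kernels of surjections. It contains $k^G\otimes V$ for every $kG$-module $V$, where $k^G$ is the module of all functions $G\to k$.

**Lemma 3.2.** *If $H^i(G,-)$ commutes with direct sums of modules in $\mathcal W(G)$ for all $i\le d$, then $G$ is $\mathrm{FP}_\infty$ over $k$.*

*Proof.* Write $H^i=H^i(G,-)$. Let $(U_\lambda)$ be a vanishing system in $\mathcal W(G)$, and consider the standard complex

$$B_s=\bigoplus_{\lambda_0\le\dots\le\lambda_s}U_{\lambda_0}\qquad(s\ge0).$$

For any directed system, this complex has the colimit as its homology in degree $0$ and is exact elsewhere. So $B_*$ is exact. Its cycle modules $Z_s$, with $Z_0=B_0$, lie in $\mathcal W(G)$ by the sequences $0\to Z_s\to B_s\to Z_{s-1}\to0$.

By hypothesis, $H^i(B_*)$ is the standard complex of the system $H^i(U_\lambda)$. It is therefore exact in positive degrees.

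We claim that $H^i(Z_s)\to H^i(B_s)$ is injective for all $i$ and $s$. This is clear for $i>d$. Assume it for $i+1$. Then $H^i(B_s)\to H^i(Z_{s-1})$ is onto for all $s\ge1$, and so

$$H^i(Z_{s-1})=\operatorname{coker}\big(H^i(B_{s+1})\to H^i(B_s)\big).$$

By exactness this embeds in $H^i(B_{s-1})$, which proves the claim. The case $s=1$ shows that $H^i(B_1)\to H^i(B_0)$ is onto. Thus $\varinjlim H^i(U_\lambda)=0$ for all $i$.

Now let $(V_\lambda)$ be any vanishing system. The constant functions give an exact sequence of vanishing systems

$$0\to V_\lambda\to k^G\otimes V_\lambda\to(k^G/k)\otimes V_\lambda\to0,$$

whose middle term lies in $\mathcal W(G)$. Induction on $i$ shows that every $H^i$ is 0-finitary. ∎

The next lemma replaces Hamilton's use of a torsion-free subgroup of finite index. It is a twisted-coefficient analogue of the way Lannes' $T$-functor detects centralisers [La].

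**Lemma 3.3.** *Let $x_j$ ($j\in J$) represent the conjugacy classes of elements of order $p$. Put $E_j=\langle x_j\rangle$ and $C_j=C_G(x_j)$. For $U_j\in\mathcal W(C_j)$ and $n>d$ there is a surjection, natural in the $U_j$,*

$$H^n\Big(G,\bigoplus_{j}\operatorname{Ind}_{C_j}^G U_j^{E_j}\Big)\longrightarrow\prod_{j}\ \bigoplus_{i=0}^nH^i(C_j,U_j).$$

*Proof.* Identify $\bigsqcup_jG/C_j$ with the set of elements $y\in G$ of order $p$. Then

$$M:=\bigoplus_j\operatorname{Ind}_{C_j}^GU_j^{E_j}=\bigoplus_yV_y\ \subseteq\ \widehat M:=\prod_j\operatorname{Coind}_{C_j}^GU_j^{E_j}=\prod_yV_y,$$

where $V_y$ is the module of $y$-fixed points of a module in $\mathcal W(C_G(y))$.

Let $P$ be a finite $p$-subgroup, and suppose $y\notin P$. Its stabiliser $C_P(y)$ meets $\langle y\rangle$ trivially. So $V_y$ is the $y$-fixed part of a free $k[\langle y\rangle\times C_P(y)]$-module, and is therefore free over $C_P(y)$. Thus each $P$-orbit of elements $y\notin P$ contributes a free $kP$-module. Both $\bigoplus_{y\notin P}V_y$ and $\prod_{y\notin P}V_y$ are therefore projective and injective over $kP$, and so is their quotient. Since $P$ is finite, that quotient is $\widehat M/M$.

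Hence $\widehat M/M\in\mathcal W(G)$, and for $n>d$ the map

$$H^n(G,M)\to H^n(G,\widehat M)=\prod_jH^n(C_j,U_j^{E_j})$$

is onto.

It remains to compute the factors, and we drop the index $j$. Let $E\times C$ act on $U$ through the second projection. The multiplication map $E\times C\to C$ has kernel $\{(e^{-1},e):e\in E\}$. The module $U$ is free over this kernel, with fixed points $U^E$. So inflation gives $H^n(C,U^E)\cong H^n(E\times C,U)$. The first factor $E$ acts trivially on $U$, and its periodic resolution gives $H^n(E\times C,U)\cong\bigoplus_{i=0}^nH^i(C,U)$. ∎

**Proof of (a)⇒(c).** Take $U_j=k^{C_j}$ for all $j$. Every factor in the target of Lemma 3.3 is then non-zero. By (a) and naturality, the image lies in the direct sum of these factors. So $J$ is finite.

Now take all $U_j$ but one to be zero. For $i\le d$, the functor $H^i(C_j,-)$ on $\mathcal W(C_j)$ is a natural quotient of a functor that commutes with direct sums. Hence

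$$\bigoplus_\alpha H^i(C_j,U_\alpha)\to H^i\Big(C_j,\bigoplus_\alpha U_\alpha\Big)$$

is onto for all families $(U_\alpha)$ in $\mathcal W(C_j)$. This map is always injective, so Lemma 3.2 applies to $C_j$. ∎

For the converse we need a bound on ranks. Results of this kind are due to Henn [He] and Benson [Be]. We include a proof in the form required.

**Lemma 3.4.** *If $G$ is $\mathrm{FP}_\infty$ over $k$, it has finitely many conjugacy classes of finite elementary abelian $p$-subgroups.*

*Proof.* The complex $C_*(X;k)\simeq k$ is the directed union of the complexes $C_*(Y;k)$, where $Y$ runs over $G$-subcomplexes with finitely many orbits of cells. These complexes have bounded length and $G$ is $\mathrm{FP}_\infty$ over $k$, so hypercohomology commutes with this union. Thus $1\in H^0(G,k)$ lifts to $H^0(G,C_*(Y;k))$ for some $Y$.

This says that the augmentation $C_*(Y;k)\to k$ has a right inverse in the derived category of $kG$. So $H^*(A,k)\to H^*_A(Y;k)$ is injective for every subgroup $A$.

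Let $A\neq1$ be a finite elementary abelian $p$-subgroup, and let $e$ be the product of the Bocksteins of the non-zero elements of $H^1(A,k)$. Then $e$ is not nilpotent, and it restricts to zero on every proper subgroup. If $Y^A$ were empty, the image of $e$ would have positive skeletal filtration, and $e^{d+1}$ would map to zero.

So $A$ lies in a cell stabiliser of $Y$. These stabilisers are finite and form finitely many conjugacy classes. ∎

**Proof of (c)⇒(b).** We follow Brown's use of Quillen's poset [Br1, Chapter X], as Hamilton does. Let $\mathcal A$ be the poset of non-trivial finite elementary abelian $p$-subgroups.

Each $A\in\mathcal A$ lies in the centraliser of an element of order $p$. So $\mathcal A/G$ is finite, by (c) and Lemma 3.4.

Each $C_G(A)$ is $\mathrm{FP}_\infty$ over $k$, by induction on the rank. Indeed, if $A=A'\times\langle x\rangle$ with $A'\ne1$, apply (a)⇒(c) to the group $C_G(A')$ and its element $x$.

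Hence $Y=|\mathcal A|$ has finitely many orbits of simplices, and the stabilisers are $\mathrm{FP}_\infty$ over $k$. So every equivariant cohomology functor $H^n_G(Y;-)$ is finitary.

Let $\widetilde C$ be the augmented chain complex of $Y$ over $k$, and let $r=\max(0,\dim Y)$. Let $P\neq1$ be a finite $p$-subgroup, with a central subgroup $Z$ of order $p$. The inequalities $A\ge A^P\le A^PZ\ge Z$ contract $Y^P$.

The singular set $Y'=\bigcup_{1\ne P'\le P}Y^{P'}$ is therefore acyclic, since it is a finite union of contractible subcomplexes whose intersections are all contractible. So over $kP$ the complex $\widetilde C$ is quasi-isomorphic to $C_*(Y,Y';k)$, a complex of free modules in degrees at most $r$. Hence $\operatorname{Ext}^j_{kP}(\widetilde C,M)=0$ for $j>r$ and all $M$.

This vanishing is also clear for $P=1$. By transfer it holds for every finite subgroup. Filtering $C_*(X;k)\otimes\widetilde C$ by the skeleta of $X$ now gives $\operatorname{Ext}^n_{kG}(\widetilde C,M)=0$ for $n>d+r$. So $H^n(G,-)\cong H^n_G(Y;-)$ for large $n$, and Lemma 2.1(c) gives (b). ∎

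**End of the proof of Theorem 3.1.** The implication (b)⇒(a) is clear. We prove the last assertion by induction on $a$, for all groups satisfying the hypotheses. The case $a=1$ is (c).

Let $|P|=p^a$ with $a\ge2$, and choose $E\le Z(P)$ of order $p$. Up to conjugacy there are finitely many choices for $E$. Put $C=C_G(E)$. Then $C/E$ is $\mathrm{FP}_\infty$ over $k$. It acts properly on $X^E$, which is $k$-acyclic by Smith theory.

By induction there are finitely many choices for $P/E$ up to conjugacy in $C/E$, and $N_C(P)/E$ is $\mathrm{FP}_\infty$ over $k$. Hence so is $N_C(P)$. This group contains $C_G(P)$, so it has finite index in $N_G(P)$. ∎

## 4. Integer coefficients

**Theorem 4.1.** *Suppose that there is a proper $\mathbb Z$-acyclic $G$-CW complex of dimension $d$. The following are equivalent.*

(a) *For some $n>d$, $H^n(G,-)$ commutes with direct sums of $\mathbb ZG$-modules.*

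(b) *For all $n>d$, $H^n(G,-)$ is finitary.*

(c) *The finite subgroups have bounded order, there are finitely many conjugacy classes of elements of prime order, and $C_G(x)$ is $\mathrm{FP}_\infty$ over $\mathbb F_p$ whenever $x$ has prime order $p$.*

(d) *There are finitely many conjugacy classes of subgroups of prime power order, and $N_G(P)$ is $\mathrm{FP}_\infty$ over $\mathbb F_p$ for every prime $p$ and every non-trivial finite $p$-subgroup $P$.*

*Proof.* The implication (b)⇒(a) is clear, and (d)⇒(c) follows from Sylow's theorem.

(a)⇒(d). We first bound the orders of finite subgroups, adapting an argument of [K1]. For any module $M$ there is a telescope sequence

$$0\to\bigoplus_{\mathbb N}M\to\bigoplus_{\mathbb N}M\to M\otimes\mathbb Q\to0 .$$

By (a), the map induced on $H^n$ by the first arrow has cokernel $H^n(G,M)\otimes\mathbb Q$. This cokernel embeds in $H^n(G,M\otimes\mathbb Q)$, which is zero by (2.1). So $H^n(G,M)$ is always a torsion group.

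Since $H^n(G,-)$ commutes with products, a single integer $m>0$ kills it. By Shapiro's lemma, $m$ kills $H^n(F,-)$ for each finite $F\le G$. By dimension shifting, that functor takes the value $\widehat H^0(F,\mathbb Z)=\mathbb Z/|F|$. So $|F|$ divides $m$. Now apply Theorem 3.1 to each prime dividing $m$.

(c)⇒(b). Let $e$ be a common multiple of the orders of the finite subgroups. By (2.1), $m=e^{d+1}$ kills $H^n(G,-)$ for $n>d$.

By Theorem 3.1, these functors are 0-finitary on $\mathbb F_pG$-modules for every $p$. Write $m=p_1p_2\cdots p_s$ with the $p_i$ prime. The natural filtration $M\supseteq p_1M\supseteq p_1p_2M\supseteq\cdots$ shows that they are 0-finitary on modules killed by $m$.

Let $(M_\lambda)$ be any vanishing system, and let $n>d+1$. The systems $\ker(m\colon M_\lambda\to M_\lambda)$ and $M_\lambda/mM_\lambda$ are vanishing and are killed by $m$. So both maps in

$$\varinjlim H^n(G,M_\lambda)\to\varinjlim H^n(G,mM_\lambda)\to\varinjlim H^n(G,M_\lambda)$$

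are injective. Their composite is multiplication by $m$, which is zero. Thus $H^n(G,-)$ is 0-finitary for $n>d+1$. Lemma 2.1(a) and (c) give (b). ∎

**Proof of Theorem A.** Each of the four conditions implies that there is a finite-dimensional $\underline EG$. For (1) and (2) this is [K2, Theorem 2.1], quoted in the introduction. Now apply Theorem 4.1. ∎

## 5. Soluble groups of type $\mathrm{FP}_\infty$ over a field

We write $h$ for Hirsch length. A *pair* $(H,N)$ consists of a group $H$ and a torsion-free nilpotent normal subgroup $N$ with $h(N)<\infty$, such that $Q=H/N$ is free abelian of finite rank. Let $\mathfrak n$ be the rational Lie algebra of the Mal'cev completion of $N$. For standard facts on nilpotent groups see [LR, Se].

An *admissible series* is a central series $1=N_0\le\dots\le N_c=N$ of $N$ whose terms are normal in $H$ and whose factors $A_i=N_i/N_{i-1}$ are torsion-free. The upper central series is an example. The $A_i$ are $\mathbb ZQ$-modules.

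Since $N$ has finite Prüfer rank, we have:

(†) If an abelian section of $N$ is a finitely generated module over a Noetherian ring, then its torsion subgroup has bounded exponent and is therefore finite.

Say that an automorphism $u$ *compresses* an abelian group $A$ if there is a finitely generated subgroup $A^0$ with $uA^0\subseteq A^0$ and $A=\bigcup_{n\geq0}u^{-n}A^0$. This property passes to positive powers of $u$, and to subgroups $B$ with $uB=B$.

**Proposition 5.1.** *For a pair with an admissible series, the following are equivalent.*

(a) *$H$ is $\mathrm{FP}_\infty$ over some field $k$.*

(b) *Some $u\in Q$ compresses every $A_i$.*

(c) *There is $t\in H$ whose eigenvalues on $\mathfrak n$ are algebraic integers, such that $N$ is generated by the $\langle t\rangle$-conjugates of a finite set $Y$.*

(d) *$H$ is $\mathrm{FP}_\infty$ over $\mathbb Z$.*

Conditions like (b) and (c) are familiar from Bieri–Strebel theory [BS]. The new point is (a)⇒(c) in arbitrary characteristic.

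*Proof.* The implication (d)⇒(a) is clear. For (b)⇒(c), lift $u$ to $t$, and let $Y$ consist of lifts of generators of the $A_i^0$.

(c)⇒(b) and (d). Put $K=\langle t^nYt^{-n}:n\ge0\rangle$. Then $K^{\rm ab}$ is a finitely generated $\mathbb Z[t]$-module. The space $K^{\rm ab}\otimes\mathbb Q$ is a subquotient of $\mathfrak n$, so it is killed by a monic integer polynomial in $t$. With (†), this shows that $K^{\rm ab}$ is a finitely generated group. Hence so is $K$.

Also $tKt^{-1}\le K$ and $N=\bigcup_nt^{-n}Kt^n$. The images of the subgroups $K\cap N_i$ give (b). If $t\in N$, then $H$ is polycyclic. Otherwise $N\langle t\rangle$ is an ascending HNN extension of $K$, so it is $\mathrm{FP}_\infty$. It is normal in $H$ with finitely generated abelian quotient. This gives (d).

We prove (a)⇒(c) in six steps. We may assume $N\neq1$, and we may replace $H$ by a subgroup of finite index containing $N$.

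**Step 1: a nilpotent supplement.** There is a finitely generated nilpotent subgroup $T$ with $|H:NT|<\infty$. This is a standard near-supplement result (see [LR, Chapter 10]), and we recall the argument.

Choose a finitely generated $T$ with $|H:NT|<\infty$ and $h(T)$ least. Put $N_T=N\cap T$ and $Q_T=T/N_T$. If $T$ acts unipotently on $N_T^{\rm ab}\otimes\mathbb Q$, then $T$ is nilpotent.

Otherwise, since $Q_T$ is abelian, this module has a non-trivial irreducible quotient $V$, and $H^2(Q_T,V)=0$. Let $A$ and $M$ be the image and kernel of $N_T\to V$. Then $T/M$ embeds in $V\rtimes Q_T$, meeting $V$ in $A$. As $T$ is finitely generated, the orbit of $0$ under its affine action on $V/A$ lies in a finite group $m^{-1}A/A$. So $T/M$ contains a finite-index subgroup of the complement $Q_T$. Lifts of its generators generate a subgroup of smaller Hirsch length, contradicting the choice of $T$.

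Passing to finite index, we assume that $H=NT$, and that the image of $T$ in $GL(\mathfrak n)$ has connected Zariski closure and positive determinants.

**Step 2: weights.** For a prime $\ell$ put $\mathfrak n_\ell=\mathfrak n\otimes\mathbb Q_\ell$, and fix a norm on it. A connected nilpotent linear algebraic group is the product of a torus and a unipotent group. So over $\overline{\mathbb Q}_\ell$ the space $\mathfrak n_\ell$ splits into generalised eigenspaces for characters $\alpha$ of $T$.

Group these according to the homomorphism $\chi=\log|\alpha|_\ell\colon T\to\mathbb R$. The grouping is Galois invariant, so we obtain

$$\mathfrak n_\ell=\bigoplus_\chi\mathfrak n_{\ell,\chi},\qquad[\mathfrak n_{\ell,\chi},\mathfrak n_{\ell,\chi'}]\subseteq\mathfrak n_{\ell,\chi+\chi'} .$$

Finitely generated unitriangular groups over $\ell$-adic fields are bounded. Hence there is a constant $c_\ell$ with

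$$\|tv\|\le c_\ell\, e^{\chi(t)}\|v\|\qquad(t\in T,\ v\in\mathfrak n_{\ell,\chi}).\tag{5.1}$$

Since $T$ is finitely generated, for almost all $\ell$ only $\chi=0$ occurs. Let $\Omega$ be the finite set of non-zero $\chi$ that occur for some $\ell$.

**Step 3: if $0\notin\operatorname{conv}\Omega$, then (c) holds.** Choose $t\in T$ with $\chi(t)<0$ for all $\chi\in\Omega$. The characteristic polynomial of $t$ on $\mathfrak n$ is integral at every prime, so it lies in $\mathbb Z[X]$. For each $g\in T$, the same is true of $gt^n$ when $n$ is large. Therefore the image of $\mathbb ZQ$ in $\operatorname{End}(N^{\rm ab}\otimes\mathbb Q)$ is a finitely generated $\mathbb Z[t^{\pm1}]$-module.

By (a), $H$ is finitely generated, so $N^{\rm ab}$ is a finitely generated $\mathbb ZQ$-module. By (†) and the previous paragraph, it is finitely generated over $\mathbb Z[t^{\pm1}]$. As $N$ is nilpotent, (c) follows.

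From now on suppose $0\in\operatorname{conv}\Omega$. We derive a contradiction.

**Step 4: commuting weight vectors.** Let $\mathfrak d_\ell$ be the Lie subalgebra generated by the $\mathfrak n_{\ell,\chi}$ with $\chi\ne0$. We claim that there are distinct pairs $(\ell_i,\chi_i)$, for $1\le i\le m$, and non-zero vectors $v_i\in\mathfrak d_{\ell_i}\cap\mathfrak n_{\ell_i,\chi_i}$, such that

$$0\in\operatorname{conv}\{\chi_1,\dots,\chi_m\},\qquad [v_i,v_j]=0\ \text{ whenever }\ell_i=\ell_j.$$

Here $\chi_i=0$ is allowed.

Consider the finite set of triples $\tau=(\ell,\chi,j)$ with $j\geq 1$ and $\gamma_j(\mathfrak d_\ell)\cap\mathfrak n_{\ell,\chi}\ne0$, where $\gamma_j$ denotes the lower central series. The probability vectors $(w_\tau)$ with $\sum w_\tau\chi_\tau=0$ form a non-empty compact set. Choose one that maximises $\sum w_\tau j_\tau$. For each $\tau$ in its support, choose a non-zero $v_\tau$ in the corresponding intersection.

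Two triples in the support cannot share $(\ell,\chi)$, since we could move mass to the one with larger $j$.

Suppose two of them, $\tau$ and $\tau'$, share $\ell$, and $[v_\tau,v_{\tau'}]\ne0$. Then $(\ell,\chi_\tau+\chi_{\tau'},j_\tau+j_{\tau'})$ is one of our triples. Add a small mass $\varepsilon$ to it, remove $\varepsilon$ from each of $\tau$ and $\tau'$, and divide by $1-\varepsilon$. This preserves the constraints and multiplies $\sum w_\tau j_\tau$ by $(1-\varepsilon)^{-1}$, contradicting maximality. The claim follows.

**Step 5: a consequence of (a).** Put $r=h(N)$ and $s=\operatorname{rank}Q$. Call $K\le N$ a *lattice* if it is finitely generated, has Hirsch length $r$, and contains $T\cap N$. The lattices are pairwise commensurable and are permuted by $T$. They form a countable directed set with union $N$.

Let $I_K\subseteq k^N$ be the span of the indicator functions of the cosets

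$$(t^{-1}Kt)\,y\qquad(t\in T,\ y\in N).$$

Then $I_K$ decreases as $K$ increases, and $I_{tKt^{-1}}=I_K$. We claim:

$$\text{there is a lattice }K'\text{ such that }1_{K'}\in I_K\text{ for every lattice }K.\tag{5.2}$$

Each lattice is an orientable Poincaré duality group of dimension $r$. So $\operatorname{hd}_kN\le r$, $\operatorname{cd}_kN\le r+1$ and $\operatorname{hd}_kH\le r+s$. Finitely presented flat modules are projective, so (a) gives $\operatorname{cd}_kH\le r+s$. The top corner of the Lyndon–Hochschild–Serre spectral sequence now gives

$$H^{r+1}(N,kH)_Q\cong H^s\big(Q,H^{r+1}(N,kH)\big)\cong H^{r+s+1}(H,kH)=0.\tag{5.3}$$

The Milnor sequence gives a $T$-equivariant isomorphism $H^{r+1}(N,kH)\cong\varprojlim^1_KH^r(K,kH)$.

Orient all lattices using one orientation of $\mathfrak n\otimes\mathbb R$. Poincaré duality identifies $H^r(K,kH)$ with $H_0(K,kH)$, which we regard as the span $\mathcal F_K$ of the functions $1_{Kg}$ on $H$, for $g\in H$. Restriction corresponds to transfer, which is the inclusion of function spaces. Since $T$ preserves the orientation, $t\in T$ acts by the left translation $1_{Kg}\mapsto1_{tKg}$.

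For $\varphi\in\mathcal F_K$ define a function on $N$ by the finite sum

$$(\Sigma\varphi)(y)=\sum_{t\in(T\cap N)\backslash T}\varphi(ty).$$

The map $\Sigma$ is compatible with inclusions and is invariant under left translation by $T$. It sends $1_{Kty}$ to $1_{(t^{-1}Kt)y}$, so it maps $\mathcal F_K$ onto $I_K$. Since $\varprojlim^1$ is right exact over a countable directed set, we get a $T$-equivariant surjection

$$H^{r+1}(N,kH)\longrightarrow{\varprojlim}^1I_K=\operatorname{coker}\big(W\to\varprojlim W/I_K\big),\qquad W=\sum_KI_K.$$

On the target, $t$ acts only by the reindexing $K\mapsto tKt^{-1}$. This action is trivial: the entries of a compatible family at $K$ and at $tKt^{-1}$ lie in the same quotient of $W$, and both are images of its entry at a larger lattice.

By (5.3), the map $W\to\varprojlim W/I_K$ is therefore onto. Now $W$ has countable dimension. If the $I_K$ did not stabilise along a cofinal chain, the inverse limit would be an infinite product of non-zero vector spaces, and would have uncountable dimension. So they stabilise, which proves (5.2).

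**Step 6: the contradiction.** Let $\mathbf N_\ell=\exp\mathfrak n_\ell$, and embed $N$ diagonally in $\mathbf N=\prod_\ell\mathbf N_\ell$. The closure of a lattice $K$ is its profinite completion $\overline K=\prod_\ell K_\ell$, where $K_\ell$ is compact and open in $\mathbf N_\ell$. In Mal'cev coordinates for $K$, this is the inclusion $\mathbb Z^r\subseteq\prod_\ell\mathbb Z_\ell^r$.

The directed union $L_\ell=\bigcup_KK_\ell$ is an open $T$-invariant subgroup of $\mathbf N_\ell$. By (5.1) it contains $\exp\mathfrak n_{\ell,\chi}$ for each $\chi\ne0$. The group generated by these sets is nilpotent with divisible abelianisation, so it is divisible. By the Mal'cev correspondence it contains $\exp\mathfrak d_\ell$. By compactness, every bounded subset of $\exp\mathfrak d_\ell$ therefore lies in some $K_\ell$.

With the vectors of Step 4, put $a_i=\exp(\ell_i^{-n}v_i)\in\mathbf N_{\ell_i}\subseteq\mathbf N$. These elements commute. For $J\subseteq\{1,\dots,m\}$ put $a_J=\prod_{i\in J}a_i$. The $v_i$ belonging to any one prime are linearly independent. So we can fix $n$ so large that $a_J\notin\overline{K'}$ for all $J\neq\emptyset$.

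By (5.1), each set $\{ta_it^{-1}:t\in T,\ \chi_i(t)\le0\}$ is bounded in $\exp\mathfrak d_{\ell_i}$. Choose a lattice $K$ whose closure contains all these sets. For each $t\in T$, some $\chi_i(t)\le0$, because $0$ is in the convex hull of the $\chi_i$. Thus every group $t^{-1}\overline Kt$ contains some $a_i$.

By (5.2) there is a finite relation $1_{K'}=\sum_jc_j1_{(t_j^{-1}Kt_j)y_j}$ on $N$. All the cosets involved lie in one lattice, which is dense in its profinite completion. So the same relation holds on $\mathbf N$ between the indicator functions of their closures.

Apply to this relation the functional

$$\Delta f=\sum_J(-1)^{|J|}f(a_J),$$

an algebraic version of the spheres used by Åberg [Å]. Each function on the right side is invariant under left translation by some $a_i$. Pairing $J$ with $J\cup\{i\}$ shows that $\Delta$ kills it. But $\Delta 1_{\overline{K'}}=1$. This contradiction completes the proof. ∎

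## 6. Elementary amenable groups

We use two known facts about an elementary amenable group $G$.

**(E1)** $G$ has finite vcd if and only if it has a finite-dimensional $\underline EG$ and a bound on the orders of its finite subgroups. In that case it has finitely many conjugacy classes of finite subgroups [H1, Lemma 1.2 and the proof of Proposition C].

**(E2)** If $\operatorname{vcd}G<\infty$, there is a pair $(H,N)$ of normal subgroups of $G$ with $|G:H|<\infty$. This is the Hillman–Linnell–Wehrfritz structure theorem ([W]; see also [KMP, §2]), applied to a torsion-free normal subgroup of finite index.

**Proof of Theorem C.** Combine (E2) with Proposition 5.1. ∎

**Lemma 6.1.** *Let $G$ be elementary amenable of finite vcd, let $F\le G$ be finite, and let $M\le M'$ be normal in $G$. Then the image of $C_{M'}(F)$ has finite index in $(M'/M)^F$.*

*Proof.* By (E1) applied to $MF$, there are finitely many $M$-conjugacy classes of homomorphisms $F\to MF$. The preimage of $(M'/M)^F$ in $M'$ permutes these classes by conjugation. The stabiliser of the class of the inclusion is $MC_{M'}(F)$. ∎

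**Proof of Theorem B.** The implication (3)⇒(2) is clear, and (2)⇒(1) follows from (E1) and Theorem A.

Assume (1). By Theorem A and (E1), $\operatorname{vcd}G<\infty$. Take $(H,N)$ as in (E2), with $Q=H/N$. Let $(N_i)$ be the upper central series of $N$, with factors $A_i$.

For each finite subgroup $F$, $(C_H(F),C_N(F))$ is a pair with admissible series $C_{N_i}(F)$. By Lemma 6.1, the factors of this series have finite index in the $A_i^F$, and $C_H(F)/C_N(F)$ has finite index in $Q^F$.

Let $F\ne1$ be finite, and choose $x\in F$ of prime order $p$. By Theorem A, $C_H(x)$ is $\mathrm{FP}_\infty$ over $\mathbb F_p$. By Proposition 5.1, some $u\in Q^x$ compresses a finite-index subgroup of each $A_i^x$. That subgroup contains $mA_i^x\cong A_i^x$ for some $m>0$, so $u$ compresses $A_i^x$. Put

$$u_f=fuf^{-1}\quad(f\in F),\qquad w=\prod_{f\in F}u_f\in Q^F .$$

We claim that $w$ compresses $A^F$, for each $A=A_i$.

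Let $A^0\le A^x$ witness that $u$ compresses $A^x$, and choose a monic $g\in\mathbb Z[X]$ with $g(u)A^x=0$. Let $B\le A$ be the $\mathbb ZQ$-submodule generated by $A^F$. Since $Q$ is abelian and $A^F\le A^x$, we have $g(u)B=0$. Since $B$ is $F$-invariant, $g(u_f)B=0$ for all $f$. Hence

$$B^0=\mathbb Z[u_f:f\in F]\cdot(A^0\cap B)$$

is a finitely generated group, and each $u_f$ maps it into itself.

If $a\in A^F$, then $u^na\in A^0\cap B$ for large $n$, and so $w^na\in B^0$. Thus $B^0\cap A^F$ witnesses the claim.

A positive power of $w$ lies in the image of $C_H(F)$, and it compresses the factors of the series $C_{N_i}(F)$. By Proposition 5.1, $C_H(F)$ is $\mathrm{FP}_\infty$. It has finite index in $N_G(F)$, which proves (3). ∎

## 7. Failure of the dichotomy

We use graph-wreath products in the sense of Kropholler and Martino [KM].

Let a group $\Gamma$ act on a simplicial graph. Suppose that every finite clique has a total order, and that $\Gamma$ preserves these orders. Let $A$ be the right-angled Artin group of the graph, and put $G=A\rtimes\Gamma$. The universal cover of the Salvetti complex of $A$ is contractible. Its chain complex is a resolution $C_*\to\mathbb Z$ by $\mathbb ZG$-modules, free over $A$, with

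$$C_m=\bigoplus_\sigma\mathbb Z[G/\Gamma_\sigma].$$

Here $\sigma$ runs over orbit representatives of cliques with $m$ vertices, including the empty clique when $m=0$.

Given free resolutions $P_{m,*}\to C_m$, there is a free resolution $P_*$ of $\mathbb Z$ over $\mathbb ZG$ with

$$P_n=\bigoplus_{m+j=n}P_{m,j};\tag{7.1}$$

see [Br2, Lemma 1.5].

**The acting group.** Let $\mathbf F$ be Thompson's group of dyadic piecewise linear homeomorphisms of $[0,1]$. It is torsion-free and $\mathrm{FP}_\infty$ [BG]. Let $D=\mathbb Z[1/2]\cap(0,1)$, and put

$$\Gamma=\mathbb Z^{(D)}\rtimes\mathbf F ,$$

where $\mathbb Z^{(D)}$ is the group of finitely supported functions $\psi\colon D\to\mathbb Z$. We set $\psi(0)=\psi(1)=0$.

The group $\mathbf F$ is transitive on $m$-element subsets of $D$, with stabilisers $\mathbf F^{m+1}$. So (7.1), applied to the complete graph on $D$, shows that $\Gamma$ is $\mathrm{FP}_\infty$.

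**The graph.** Since $S$ is eventually periodic, there are a finite set $\Lambda$ of colours, a map $\nu\colon\Lambda\to\Lambda$, an element $c_1\in\Lambda$ and a subset $\Lambda_S\subseteq\Lambda$ such that

$$m\in S\iff\nu^{m-1}(c_1)\in\Lambda_S\qquad(m\geq1).$$

A vertex is a tuple $(I,f,\varphi,w,c)$, where:

* $I=[a,b]\subseteq[0,1]$ has dyadic endpoints $a<b$;
* $f\colon[0,1]\to I$ is an increasing piecewise linear homeomorphism with dyadic breakpoints and slopes powers of $2$;
* $\varphi\colon D\cap(a,b)\to\mathbb Z$ is finitely supported;
* $w\in\mathbb Z$ is the *weight*;
* $c\in\Lambda$, with $c=c_1$ if $a=0$, and $c\in\Lambda_S$ if $b=1$.

Two vertices are adjacent if their intervals have disjoint interiors and, in case the intervals touch, the colour of the right one is $\nu$ of the colour of the left one. Cliques are ordered from left to right.

The group $\Gamma$ acts as follows, for $g\in\mathbf F$ and $\psi\in\mathbb Z^{(D)}$:

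$$g\cdot(I,f,\varphi,w,c)=(gI,\ gf,\ \varphi g^{-1},\ w,\ c),$$

$$\psi\cdot(I,f,\varphi,w,c)=\big(I,\ f,\ \varphi+\psi|_{(a,b)},\ w+\psi(b)-\psi(a),\ c\big).$$

Let $G=A\rtimes\Gamma$ be the resulting group. It is torsion-free.

**Orbits and stabilisers.** For a clique $\sigma$, let $Y$ be the union of its intervals. Call $\sigma$ *covering* if $Y=[0,1]$.

An element $\psi g$ stabilises $\sigma$ exactly when $g$ is the identity on $Y$ and, for each interval $[a,b]$ of $\sigma$, we have $\psi|_{(a,b)}=0$ and $\psi(a)=\psi(b)$. Hence

$$\Gamma_\sigma\cong\Gamma^{\,i}\times\mathbb Z^{\,j},$$

where $i$ counts the components of $(0,1)\setminus Y$, and $j$ counts the components of $Y$ containing neither $0$ nor $1$. So all stabilisers are $\mathrm{FP}_\infty$, and those of covering cliques are trivial.

The *shape* of an $m$-clique records its sequence of colours, and which of the $m+1$ gaps before, between and after its intervals have positive length. For each $m$ there are finitely many shapes.

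Given two cliques of the same shape, an element of $\mathbf F$ matches their maps $f$. An element of $\mathbb Z^{(D)}$ then matches their functions $\varphi$. If the cliques are not covering, each component of $Y$ contains at most one of $0$ and $1$. We can then choose the values of $\psi$ at the endpoints successively so as to match the weights too. Thus there are finitely many orbits of non-covering $m$-cliques.

By the colour rules, covering $m$-cliques exist exactly when $m\in S$. The total weight of a covering clique is $\Gamma$-invariant, because its change under $\psi$ telescopes to $\psi(1)-\psi(0)=0$. For $m\in S$, the total weight takes every integer value.

**Proof of Theorem D.** We have shown that $C_m$ is the direct sum of a module of type $\mathrm{FP}_\infty$ and a free module, and that this free module is zero for $m\notin S$. By (7.1) there is a free resolution $P_*$ of $\mathbb Z$ with $P_n$ finitely generated for all $n\notin S$. In particular, $G$ is finitely generated if $1\notin S$.

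If $n\notin S$, then $H^n(G,-)$ is a subquotient of $\operatorname{Hom}_G(P_n,-)$, so it is 0-finitary. If also $n+1\notin S$, the functor of $n$-cocycles is finitary. So is the functor of $n$-coboundaries, because the image of $P_n$ lies in a finitely generated free summand of $P_{n-1}$. Hence $H^n(G,-)$ is finitary.

Now let $n\in S$, and let $V=\bigoplus_{w\in\mathbb Z}\mathbb Ze_w$ have trivial action. The complex $\operatorname{Hom}_A(C_*,V)$ has zero differential. Define $\xi\in\operatorname{Hom}_G(C_n,V)$ by sending each covering clique of total weight $w$ to $e_w$, and all other cliques to $0$. Pulling back along a comparison map $P_*\to C_*$ gives a class in $H^n(G,V)$. Its restriction to $H^n(A,V)=\operatorname{Hom}_A(C_n,V)$ is $\xi$.

The quotients $V_i=V/\langle e_w:|w|\le i\rangle$ form a vanishing system, but $\xi$ has non-zero image in every $H^n(A,V_i)$. So $H^n(G,-)$ is not 0-finitary, and in particular it is not finitary. By Lemma 2.1(b), $H^{n-1}(G,-)$ is not finitary either. ∎
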